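\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\peri}{\mathsf{Peri}}
\DeclareMathOperator{\evperi}{\mathsf{EvPeri}}

\title{A Short Proof of the Bounds on Push-Pop Walk Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the walks of a directed graph must be listed so that only a few edges are pushed or popped, at either end, between one walk and the next. Amarilli, David, Francis, Marsault, Monet and Strozecki showed that three operations suffice in every inner-connected graph. When shorter walks must come first, they bounded the number of operations from both sides in terms of a parameter~$k$, the peripherality.

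We give a short, self-contained proof of their theorem. The upper bounds come from touring a multigraph whose edges are the walks to be listed. The lower bounds come from a sequence of vertices that can occupy only one position in a walk of suitable length. The proof also gives sharper bounds: for cyclic graphs, the range $[k,6k]$ becomes $[k+1,2k+2]$, and the eventual range $[2k',6k']$ becomes $[2k',2k'+2]$.
\end{abstract}

\noindent{\small\textbf{Keywords.} Push-pop distance, walk ordering, combinatorial Gray code.}

\smallskip
\noindent{\small\textbf{Usage of AI.} This paper, including its proofs, was written by a language model.}

\section{Introduction}

A combinatorial Gray code lists a family of objects so that each is a small modification of its predecessor~\cite{Mut23}. Motivated by query evaluation in graph databases, Amarilli et al.~\cite{ADF26} studied such codes for the set of all walks of a directed graph. The modifications are \emph{pushes} and \emph{pops}, which add or remove one edge at an end of the walk.

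They measure a graph in three ways. Its \emph{pp-rank} is the least bound on the number of operations between consecutive walks that some listing achieves. The \emph{pp-increasing-rank} only allows listings sorted by length, and the \emph{eventual pp-increasing-rank} moreover disregards short walks. Their main theorem estimates these ranks for \emph{inner-connected} graphs, which are the only graphs where they are finite. The estimates use the \emph{peripherality} $\peri(G)$ and the \emph{eventual peripherality} $\evperi(G)$. We recall all definitions below.

\paragraph{Contributions.}
We give a simpler proof of that theorem, in the following stronger form.

\begin{theorem}\label{t:main}
Let $G=(V,E)$ be an inner-connected graph with $|E|\geq 2$. Write $k=\max(1,\peri(G))$ and $k'=\max(1,\evperi(G))$.
\begin{enumerate}[label=\alph*.]
\item The pp-rank of $G$ lies in $[1,3]$.
\item The pp-increasing-rank lies in $[2,2k]$ when $G$ is acyclic, and in $[k+1,2k+2]$ when $G$ is cyclic.
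\item The eventual pp-increasing-rank equals $0$ when $G$ is acyclic. It equals $1$ when the only cycle is a self-loop that touches no other edge. In all other cases it lies in $[2k',2k'+2]$.
\item $\evperi(G)\leq\peri(G)<|V|$ and $\evperi(G)<|V|/2$.
\end{enumerate}
\end{theorem}

Theorem~1.1 of~\cite{ADF26} is the same statement with the wider intervals $[2,6k]$, $[k,6k]$ and $[2k',6k']$. Our bounds settle two of the open problems listed there: they confirm the conjectured lower bound $\peri(G)+1$ for cyclic graphs, and they improve the upper bounds of items b and c.

The original proof sorts edges into four kinds and argues by cases on the resulting walk types. Its lower bounds require two more parameters, criticality and eventual criticality, together with a preorder on walks, a lemma on the maximal elements of that preorder, and an induction comparing criticality with peripherality. We need none of these, because of two ideas.

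For the upper bounds, we make the walks of length $\ell$ the \emph{edges} of a connected multigraph whose vertices are walks of length $\ell-k$. Every other step of a suitable tour then gives the ordering. For the lower bounds, we fix the middle of a walk and extend it as far as possible on both sides. In any walk of the resulting length, that middle can only sit in one position, so a few pops cannot remove it.

\paragraph{Related work.}
Push-pop orderings of regular languages were studied by Amarilli and Monet~\cite{AM23}, who cut a language into finite connected pieces and order these one after another. The closest work is~\cite{ADF26}, which contains the only earlier proof that we know. We take from it the definitions and the plan of going through the walks of peripherality zero. Lemma~\ref{l:connected} is a version of its sliding argument (Section~4.3 there), and our proof of item a uses its partition into blocks (Section~4.4 there). It also obtains its lower bounds by disconnecting the walks of one length. What is new here is the multigraph of Proposition~\ref{p:incr}, the injection behind it, and the argument of Lemma~\ref{l:pinned}.

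Lemma~\ref{l:tour} is the even-odd trick of Sekanina~\cite{Sek60} and Karaganis~\cite{Kar68}, stated for edges. In this form it corresponds to Nebesk\'y's theorem on Hamiltonian cycles in squares of line graphs~\cite{Neb73}. The multigraphs $\Gamma_m$ below are variants of de Bruijn and Rauzy graphs. We prove everything that we use.

\paragraph{Outline.}
Section~\ref{s:prelim} fixes notation. Section~\ref{s:ext} defines the parameters, proves item d, and gives two lemmas on extendable walks. Sections~\ref{s:upper} and~\ref{s:lower} prove the upper and lower bounds of items a--c. We conclude in Section~\ref{s:concl}.

\section{Preliminaries}\label{s:prelim}

\subsection{Graphs and Walks}

Throughout, $G=(V,E)$ is a finite directed graph with at least two edges, possibly with self-loops. It is \textbf{cyclic} if it has a directed cycle, and \textbf{acyclic} otherwise. A \textbf{walk} is a finite sequence of edges, each starting where the previous one ends. There is a single empty walk $\varepsilon$. A walk $w$ of length $|w|=n\geq1$ has a \textbf{vertex sequence} $v_0,\dots,v_n$. A \textbf{factor} of $w$ is a contiguous, possibly empty, subsequence of its edges. We write $W$, $W_\ell$ and $W_{\geq\ell}$ for the sets of all walks, of walks of length $\ell$, and of walks of length at least~$\ell$.

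Auxiliary \textbf{multigraphs} are finite and undirected, and may have loops and parallel edges.

\subsection{Graph Orderability}

The \textbf{push-pop distance} $d(u,w)$ is the least number of pushes and pops that turn $u$ into $w$, all intermediate sequences being walks. It is a metric on $W$, with two elementary properties.

\begin{enumerate}[label=(D\arabic*)]
\item If $u$ is a factor of $w$, then $d(u,w)\leq|w|-|u|$. Going through $\varepsilon$, we get $d(u,w)\leq|u|+|w|$ for any two walks.
\item If $|u|=|w|$ and $d(u,w)\leq2i+1$, then deleting at most $i$ edges in total from the ends of $u$ leaves a factor of $w$. Indeed, there are as many pushes as pops, hence at most $i$ pops, and the edges of $u$ that are never popped stay contiguous. In particular, distinct walks of equal length are at distance at least~$2$.
\end{enumerate}

An \textbf{ordering} of a set of walks is a finite or infinite sequence in which each of them occurs exactly once. It is \textbf{$q$-bounded} if consecutive walks are at distance at most $q$, and \textbf{increasing} if lengths never decrease.

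\begin{definition}
The \textbf{pp-rank} of $G$ is the least $q\geq0$ such that $W$ has a $q$-bounded ordering. The \textbf{pp-increasing-rank} is the least $q\geq0$ such that $W$ has an increasing $q$-bounded ordering. The \textbf{eventual pp-increasing-rank} is the least $q\geq0$ such that some $W_{\geq\ell}$ has one.
\end{definition}

\section{Inner-Connectedness and Extendable Walks}\label{s:ext}

\subsection{Inner-Connectedness and Peripherality}

Let $A$ be the set of vertices reachable from a cycle, and $B$ the set of vertices from which a cycle is reachable. Both contain every vertex that lies on a cycle. The set $A$ is closed under successors, and each of its vertices has a predecessor in $A$. Since $G$ is finite, a vertex is in $A$ exactly when arbitrarily long walks end there. The symmetric facts hold for $B$.

\begin{definition}
The vertices of $A\cap B$ are \textbf{inner}. The graph $G$ is \textbf{inner-connected} if the subgraph that they induce is weakly connected or empty.

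A nonempty walk is \textbf{left-extendable} if it starts in $A$, and \textbf{right-extendable} if it ends in $B$; the empty walk is both. A walk is \textbf{extendable} if it is at least one of the two. We write $Y_m$ for the set of extendable walks of length $m$.
\end{definition}

Factors of extendable walks are extendable. In a cyclic graph, a right-extendable walk can be prolonged on the right to a right-extendable walk of any greater length, and symmetrically on the left.

\begin{definition}
The \textbf{peripherality} $\peri(w)$ of a walk is the least $p$ such that deleting its first $p$ edges leaves a left-extendable walk, or deleting its last $p$ edges leaves a right-extendable walk. We set $\peri(G)=\max_{w\in W}\peri(w)$. We set $\evperi(G)=\lim_{\ell\to\infty}\max_{w\in W_{\geq\ell}}\peri(w)$ if $G$ is cyclic, and $\evperi(G)=0$ otherwise.
\end{definition}

\begin{remark}
These are the notions of~\cite{ADF26} in different words. An edge is inner in their sense exactly when both its ends are in $A\cap B$. Their walks of type $\mathsf I^?\mathsf R^?$ are our left-extendable walks, and those of type $\mathsf L^?\mathsf I^?$ are our right-extendable walks.
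\end{remark}

Clearly $\peri(w)\leq|w|$, with equality when $G$ is acyclic. If $w$ has vertex sequence $v_0,\dots,v_n$, the definition gives
\begin{equation}\label{e:ends}
v_i\notin A\quad\text{and}\quad v_{n-i}\notin B\qquad\text{for all } 0\leq i<\peri(w).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}d]
Let $w$ have vertex sequence $v_0,\dots,v_n$ and peripherality $p$. The vertices in~\eqref{e:ends} lie on no cycle, so each occurs only once in $w$. Hence $v_0,\dots,v_p$ are distinct, and $p<|V|$. If $n\geq2p$, then $v_0,\dots,v_p,v_{n-p+1},\dots,v_n$ are distinct, and $2p<|V|$. So $\peri(G)<|V|$, and all long enough walks have peripherality below $|V|/2$. For cyclic $G$, the maxima defining $\evperi(G)$ form a nonincreasing sequence of natural numbers starting at $\peri(G)$, which gives both bounds on $\evperi(G)$. For acyclic $G$ these bounds are trivial.
\end{proof}

For cyclic $G$, this sequence of maxima is eventually constant. Thus all long enough walks have peripherality at most $\evperi(G)$, and arbitrarily long walks attain this value.

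\subsection{Extendable Walks}

Our first lemma lengthens extendable walks without collisions.

\begin{lemma}\label{l:inject}
For $1\leq j\leq\ell$, there is an injection $y\mapsto\hat y$ from $Y_j$ to $W_\ell$ such that $y$ is a factor of $\hat y$.
\end{lemma}

\begin{proof}
If $y$ is right-extendable, prolong it on the right to a right-extendable walk $\hat y$ of length $\ell$. Otherwise, prolong it on the left; then $\hat y$ has the same last vertex as $y$, so it is not right-extendable. We recover $y$ as the prefix of length $j$ of $\hat y$ if $\hat y$ is right-extendable, and as its suffix of length $j$ if not.
\end{proof}

Let $\Gamma_m$ be the multigraph with vertex set $Y_m$ and edge set $Y_{m+1}$, in which each $y\in Y_{m+1}$ joins its prefix and its suffix of length $m$. The next lemma is our only use of inner-connectedness.

\begin{lemma}\label{l:connected}
If $G$ is inner-connected, then $\Gamma_m$ has at most one connected component, for every $m\geq0$.
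\end{lemma}

\begin{proof}
As $\Gamma_0$ has one vertex, assume $m\geq1$. By sliding a window one edge at a time, we see that
\begin{center}
$(*)$\quad the factors of length $m$ of an extendable walk all lie in one component of $\Gamma_m$.
\end{center}
Call a walk inner if all its vertices are inner; such a walk is extendable. An inner vertex $v$ has a predecessor in $A$, which is also in $B$ because it precedes $v$. So $v$ has an inner predecessor, and symmetrically an inner successor. Hence some inner walk $u\in Y_m$ ends at $v$ and some inner walk $w\in Y_m$ starts at $v$. Applying $(*)$ to $uw$ for all such pairs shows that all these walks lie in one component $C(v)$.

If $e$ is an edge from $v$ to an inner vertex $v'$, take $u$ as above and an inner walk $w'\in Y_m$ starting at $v'$. Then $(*)$ applied to $uew'$ gives $C(v)=C(v')$. By inner-connectedness, all inner walks of length $m$ therefore lie in one component.

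Finally, a right-extendable $y\in Y_m$ can be prolonged until it reaches a cycle, and then for $m$ more edges along that cycle. The result is extendable and ends with an inner walk of length $m$, so $y$ lies in the same component by $(*)$. The left-extendable case is symmetric.
\end{proof}

\section{Tours and Upper Bounds}\label{s:upper}

\subsection{The Even-Odd Trick for Edges}

A \textbf{tour} from a vertex $r$ of a multigraph is a sequence $x_0,f_1,x_1,\dots,f_s,x_s$ in which $x_0=x_s=r$ and each edge $f_j$ joins $x_{j-1}$ and $x_j$.

\begin{lemma}\label{l:tour}
Let $r$ be a vertex of a connected multigraph with $t$ edges. There is a tour $x_0,f_1,\dots,f_{2t},x_{2t}$ from $r$ such that $f_1,f_3,\dots,f_{2t-1}$ lists each edge exactly once.
\end{lemma}

\begin{proof}
Start from the tour consisting of $r$ alone. While some edge is unused, connectedness provides an unused edge $f$ with an end $x$ on the tour. Let $y$ be its other end, possibly equal to $x$, and replace one occurrence of $x$ by $x,f,y,f,x$. The indices of the old steps keep their parity, and exactly one of the two new steps has an odd index.
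\end{proof}

\subsection{Upper Bounds}

We first treat increasing orderings.

\begin{proposition}\label{p:incr}
Let $G$ be cyclic and inner-connected, and let $1\leq h\leq\ell_0$. If all walks in $W_{\geq\ell_0}$ have peripherality at most $h$, then $W_{\geq\ell_0}$ has an increasing $(2h+2)$-bounded ordering.
\end{proposition}

\begin{proof}
Fix $\ell\geq\ell_0$ and put $m=\ell-h$. We turn $\Gamma_m$ into a multigraph $H_\ell$ with vertex set $Y_m$ and edge set $W_\ell$. First, rename each edge $y\in Y_{m+1}$ as $\hat y\in W_\ell$, using Lemma~\ref{l:inject}. Each remaining walk $w\in W_\ell$ has an extendable factor of length $m$, since $\peri(w)\leq h$; add $w$ as a loop at one such factor.

The multigraph $H_\ell$ is connected by Lemma~\ref{l:connected}. The ends of an edge $w$ are factors of $w$ of length $\ell-h$, so they are within distance $h$ of $w$. They are also within distance $2$ of each other, being either equal or adjacent in $\Gamma_m$.

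Take the tour of Lemma~\ref{l:tour} from any vertex $r$, and list $W_\ell$ as $f_1,f_3,f_5,\dots$. Consecutive walks satisfy
\[
d(f_j,f_{j+2})\leq d(f_j,x_j)+d(x_j,x_{j+1})+d(x_{j+1},f_{j+2})\leq h+2+h,
\]
and the first walk is within distance $h$ of $r$.

We concatenate these lists for $\ell=\ell_0,\ell_0+1,\dots$, choosing the starting vertices as we go. The last walk listed in $W_\ell$ is within distance $h$ of some $x\in Y_m$. Prolong $x$ by one edge to some $r'\in Y_{m+1}$, and start the tour of $H_{\ell+1}$ at $r'$. The step from $W_\ell$ to $W_{\ell+1}$ then costs at most $h+1+h$.
\end{proof}

Without the condition on lengths, we apply the same lemma to trees.

\begin{proposition}\label{p:three}
If $G$ is inner-connected, then $W$ has a $3$-bounded ordering.
\end{proposition}

\begin{proof}
Give each non-extendable walk a \emph{parent} of smaller peripherality, by popping one edge at an end that realises its peripherality. Following parents from any walk $w$ leads, in at most $\peri(G)$ steps, to an extendable walk $\rho(w)$. So the blocks
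\[
Z_i=\{w\in W : \rho(w)\in Y_{2i}\cup Y_{2i+1}\},\qquad i\geq0,
\]
are finite and partition $W$. Join two walks of $Z_i$ when they are at distance $1$. This makes $Z_i$ connected: each $w$ is linked to $\rho(w)$ through its ancestors, and $Y_{2i}\cup Y_{2i+1}$ is connected by Lemma~\ref{l:connected}, since each edge of $\Gamma_{2i}$ is at distance $1$ from its ends.

If $G$ is cyclic, let $r_i\in Z_i$ consist of the first $2i$ edges met when winding around a fixed cycle from a fixed vertex, so that $d(r_i,r_{i+1})\leq2$. If $G$ is acyclic, then $Z_0$ is the only nonempty block, and we let $r_0=\varepsilon$.

Apply Lemma~\ref{l:tour} to a spanning tree of $Z_i$ rooted at $r_i$, starting from the root. Let $c_j\in\{x_{2j-2},x_{2j-1}\}$ be the end of $f_{2j-1}$ that is farther from the root. Then $c_1,\dots,c_t,r_i$ is an ordering of $Z_i$. It is $3$-bounded, because consecutive terms are at most three steps apart on the tour. It starts within distance $1$ of $r_i$ and ends at $r_i$. So when we concatenate the blocks in order, each junction costs at most $2+1$.
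\end{proof}

\begin{proof}[Proof of the upper bounds of Theorem~\ref{t:main}a--c]
Item a is Proposition~\ref{p:three}.

If $G$ is acyclic, all walks have length at most $k$, so every increasing ordering is $2k$-bounded by (D1). Moreover $W_{\geq k+1}$ is empty, so the eventual rank is $0$.

Let $G$ be cyclic. For item b, apply Proposition~\ref{p:incr} with $h=\ell_0=k$, and put the walks shorter than $k$ in front, sorted by length. The added steps cost at most $2k$ by (D1). For item c, apply it with $h=k'$ and $\ell_0$ large enough. If the only cycle is a self-loop $e$ touching no other edge, then the long walks are the powers of $e$, and listing them by length is $1$-bounded.
\end{proof}

\section{Pinned Vertices and Lower Bounds}\label{s:lower}

An increasing ordering lists each $W_\ell$ contiguously. A lower bound on the orderings of $W_\ell$ therefore applies to it as well.

\begin{lemma}\label{l:pinned}
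Let $G$ be cyclic, let $w$ be a walk of length $n$, and let $0\leq i<\peri(w)$ with $2i\leq n$. Then, for some $\ell\geq n$, the set $W_\ell$ has no $(2i+1)$-bounded ordering.
\end{lemma}

\begin{proof}
Let $v_0,\dots,v_n$ be the vertex sequence of $w$, and let $\mu=(v_i,\dots,v_{n-i})$ be its middle part, possibly a single vertex. By~\eqref{e:ends}, we have $v_i\notin A$ and $v_{n-i}\notin B$. So the walks ending at $v_i$ have a maximum length $a$, and those starting at $v_{n-i}$ have a maximum length $b$ (taken to be $0$ if there are none). The walk $w$ shows that $a,b\geq i$. Put
\[
\ell=a+(n-2i)+b\geq n>i,
\]
and let $S$ be the set of walks of length $\ell$ whose vertex sequence contains $\mu$ contiguously. The set $S$ is nonempty by the choice of $a$ and $b$. It is not all of $W_\ell$, since a walk winding around a cycle avoids $v_i$.

A walk of $S$ has at most $a$ edges before $\mu$ and at most $b$ after it. As its length is $\ell$, it has \emph{exactly} $a$ edges before $\mu$ and $b$ after it. Deleting at most $i$ edges from its ends thus leaves a nonempty walk that still contains $\mu$. By (D2), every walk of $W_\ell$ within distance $2i+1$ of $S$ belongs to $S$. But any ordering of $W_\ell$ has a step between $S$ and $W_\ell\setminus S$.
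\end{proof}

\begin{proof}[Proof of the lower bounds of Theorem~\ref{t:main}a--c]
Since $W_1$ contains two walks, the pp-rank is at least $1$, and the pp-increasing-rank is at least $2$ by (D2). This settles item a, and item b when $G$ is acyclic or $k=1$. If $G$ is cyclic and $k\geq2$, apply Lemma~\ref{l:pinned} to a walk of peripherality $k$, with $i=\lfloor k/2\rfloor$. The pp-increasing-rank is then at least $2\lfloor k/2\rfloor+2\geq k+1$.

For item c, let $G$ be cyclic. Every $W_{\geq\ell}$ is infinite, so the eventual rank is at least $1$, as required in the case of an isolated self-loop. In all other cases, $G$ has a cycle with at least two edges, or two self-loops, or a self-loop touching another edge. Such edges are extendable, so $|Y_1|\geq2$, and Lemma~\ref{l:inject} gives $|W_\ell|\geq2$ for all $\ell\geq1$. By (D2) the eventual rank is at least $2$, which settles the case $k'=1$. If $k'\geq2$, apply Lemma~\ref{l:pinned} to arbitrarily long walks of peripherality $k'$, with $i=k'-1$. Infinitely many sets $W_\ell$ then have no $(2k'-1)$-bounded ordering, so the eventual rank is at least $2k'$.
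\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\section{Conclusion and Future Directions}\label{s:concl}

We have derived the rank bounds of~\cite{ADF26} from four short lemmas, and sharpened them along the way. The families in Section~5.3 of~\cite{ADF26} attain the lower bound $k+1$ for arbitrarily large $k$, and likewise the lower bound $2k'$. Neither can therefore be raised in general. Since $\evperi(G)$ is computable in linear time~\cite[Section~6]{ADF26}, the eventual pp-increasing-rank of an inner-connected graph can now be approximated in linear time within an additive error of $2$.

We do not know whether the values $2k'+1$ and $2k'+2$ occur, nor how to compute the eventual rank exactly. The question from~\cite{ADF26} of whether some graph has pp-rank $3$ also remains open.

\end{document}
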